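\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\Mbar}{{\overline M}}
\newcommand{\Ybar}{{\overline Y}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\Hur}{\mathsf{H}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SU}{\operatorname{SU}}
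\newcommand{\SL}{\operatorname{SL}}

\begin{document}
\baselineskip=14.5pt

\title{Hurwitz and Gromov--Witten cycles with monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Galois cover of the target lifts Hurwitz and Gromov--Witten cycles from $\Mbar_{g,n}$ to a moduli space of admissible $G$-covers. For a fixed target curve the original cycles are tautological in cohomology. We prove that their lifts need not be. This happens for the projective line with three relative points, and for the orbifold line of type $(3,3,3)$ in every genus and every degree at least two. In genus zero, we show that all the associated Hurwitz divisors of bounded degree become linearly independent modulo the boundary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Results}
Nesterov and Schimpf \cite{NS} express the Gromov--Witten cycles of a target curve through its Hurwitz cycles. If the target is $\p^1$ with any number of relative points, both kinds of cycles are tautological, by Faber and Pandharipande \cite{FP}. The Gromov--Witten cycles of any fixed smooth curve are tautological in cohomology, by Janda \cite{Ja}. Levine and Pandharipande \cite{LP} raised the same question for all smooth projective varieties.

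The proofs in \cite{FP,Ja} take the target apart by localisation and degeneration. One would like to know whether the conclusion is instead a general property of virtual classes of maps. There is a natural test. A map $C\to X$ pulls back every $G$-torsor on $X$, where $G$ is a finite group. A choice of such a torsor therefore lifts both kinds of cycles along the finite cover
\[
\Mbar_{g,n}(BG)\rightarrow \Mbar_{g,n}.
\]
We call the lifts \emph{cycles with monodromy}. They come from the same moduli spaces and the same virtual classes as the original cycles, and $\Mbar_{g,n}(BG)$ has its own tautological classes, Definition \ref{def:taut}.

We prove that cycles with monodromy are not tautological in general. Let $\CX$ be the projective line with points of order three at $0,1,\infty$. For a prime $p\geq5$, its fundamental group has a quotient
\[
G_p=(\BZ/p)^2\rtimes \BZ/3 .
\]
Maps of genus zero to $\CX$ sweep out curves in the surface $M_{0,5}(BG_p)$, whose irreducible components we call Hurwitz divisors. Our main result, Theorem \ref{main}, states that for every $D$ and all sufficiently large $p$, the Hurwitz divisors of degree at most $D$ are linearly independent in $H^2(M_{0,5}(BG_p))$. For such $D$ and $p$ it has the following consequences.

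\begin{itemize}
\item[(1)] In every degree $2\leq d\leq D$, there is a Hurwitz cycle of $\p^1$ relative to $\{0,1,\infty\}$ whose lift is not tautological, Theorem \ref{thm:H}.
\item[(2)] In every genus $g\geq0$, the Gromov--Witten cycles of $\CX$,
\[
\GW_{g,d}\in H^{2g+2}(\Mbar_{g,5}(BG_p)),\quad 2\leq d\leq D,
\]
are linearly independent modulo tautological classes, Theorem \ref{thm:GW}.
\item[(3)] Every orbifold line of type $(3a,3b,3c)$ has a non-tautological Gromov--Witten cycle with monodromy, Corollary \ref{cor:hyp}.
\end{itemize}

By (1), the theorem of Faber and Pandharipande does not extend to admissible $G$-covers. The orbifold $\CX$ is the quotient of the Fermat cubic by $G_p$, so by (2) Janda's theorem does not extend to curves with a finite group action.

We do not settle the question of Levine and Pandharipande, which concerns $\Mbar_{g,n}$ itself. What we disprove is its equivariant form. A positive answer would have to use an argument that fails for targets with a finite group of symmetries.

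\subsection{Methods}
Over smooth curves of genus zero, the Gromov--Witten/Hurwitz comparison for $\CX$ has no correction terms. Both cycles are supported on the locus where a Picard curve maps equivariantly to the Fermat cubic. Under Picard's uniformisation of $M_{0,5}$, this locus is a union of totally geodesic curves in a ball quotient. The monodromy of a map is the reduction modulo $p$ of the lattice vector that defines the geodesic.

A single relation among Hurwitz divisors has many translates on the congruence cover of level $p$. On the other hand, the intersection matrix of geodesic curves on this cover is close to diagonal, which bounds the number of relations. The two counts differ by a factor of $p$.

\subsection{Earlier work}
Equivariant cohomological field theories were introduced in \cite{JKK}, and tautological classes on spaces of admissible $G$-covers in \cite{SvZ}; see also \cite{Li1}. Covers of a \emph{moving} target of positive genus give non-tautological classes on $\Mbar_{g,n}$ \cite{GP,Li2}, and there are analogues on Prym moduli spaces \cite{CR}. In the present work the target is fixed and rational.

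The uniformisation is due to Picard \cite{Pi}; see \cite{DM,Ho1}. Hurwitz spaces were related to sub-ball quotients by Doran \cite{Do}. Our geodesic curves are special cycles in the sense of Kudla and Millson \cite{KM}, whose relation to covers of elliptic curves is used, for example, in \cite{GGI}. The principle that such cycles become homologically non-trivial on deep congruence covers goes back to Millson and Raghunathan \cite{MR}; see also \cite{BC}. We need a version that survives the removal of all boundary divisors of $\Mbar_{0,5}(BG_p)$, and that holds on the particular cover determined by the target.

\section{Cycles with monodromy}

We work over $\BC$, and cohomology has rational coefficients.

\subsection{Admissible $G$-covers}
Let $\Mbar_{g,n}(BG)$ be the stack of balanced twisted stable maps to $BG$ \cite{ACV}. It is a smooth proper Deligne--Mumford stack with a normal crossing boundary. Its interior, denoted by $M_{g,n}(BG)$, parametrizes torsors over smooth twisted curves. The forgetful map to $\Mbar_{g,n}$ is \'etale at every torsor with trivial monodromy around all nodes.

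For a stable graph $\tau$, let $\Mbar_\tau\to\Mbar_{g,n}$ be the gluing map. A \emph{stratum} is a connected component $S$ of the normalisation of the reduced fiber product of $\Mbar_\tau$ and $\Mbar_{g,n}(BG)$ over $\Mbar_{g,n}$. It comes with a map $\xi_S\colon S\to\Mbar_{g,n}(BG)$.

\begin{definition}\label{def:taut}
A class in $H^*(\Mbar_{g,n}(BG))$ is \emph{tautological} if it is a linear combination of classes $\xi_{S*}(\theta)$, where $S$ is a stratum and $\theta$ is a polynomial in the $\psi$- and $\kappa$-classes of $\Mbar_\tau$.
\end{definition}

Each connected component has its own coefficient, so the decorated strata of \cite{SvZ} are included.

From now on, $M_{0,6}(BG)$ denotes only the components on which the sixth marking has trivial monodromy. For $g\geq1$, attaching a curve with the trivial torsor at this marking gives a map
\[
j\colon M_{0,6}(BG)\times\Mbar_{g,1}\rightarrow\Mbar_{g,5}(BG).
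\]

\begin{lemma}\label{lem:taut}
Let $\alpha\in H^*(\Mbar_{g,5}(BG))$ be tautological.
\begin{enumerate}
\item If $g=0$, the restriction of $\alpha$ to $M_{0,5}(BG)$ lies in $H^0$.
\item If $g\geq1$, then $j^*\alpha\in H^0(M_{0,6}(BG))\otimes H^*(\Mbar_{g,1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Algebraic classes of positive degree vanish on $M_{0,n}$, because it is open in an affine space. This proves (1).

For (2), let $\alpha=\xi_{S*}(\theta)$. Along the image of $j$, the map to $\Mbar_{g,5}$ is \'etale. Hence $j^*\alpha$ is computed by pulling back the excess intersection formula of \cite[Appendix A]{GP}. The fiber product of $j$ and $\xi_S$ is a disjoint union of spaces $U\times\Mbar_{\tau}$, where $U$ is a connected component of $M_{0,6}(BG)$ and $\tau$ is a stable graph of genus $g$ with one leg. On each of them, $\theta$ and the excess class are polynomials in the $\psi$- and $\kappa$-classes of the two factors. Those of positive degree on $U$ vanish.
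\end{proof}

\subsection{The target}
Set
\[
\zeta=e^{2\pi i/3},\quad \CO=\BZ[\zeta],\quad E=\BC/\CO,\quad \CX=[E/\mu_3].
\]
The coarse space of $\CX$ is $\p^1$, and we place the three orbifold points at $0,1,\infty$. The degree of a map to $\CX$ is the degree of the map of coarse spaces. For a prime $p\geq5$, the composition
\begin{equation}\label{torsor}
E\xrightarrow{\ p\ }E\rightarrow\CX
\end{equation}
is a torsor under $G_p:=E[p]\rtimes\mu_3$. It defines a representable morphism $\CX\to BG_p$.

\subsection{Gromov--Witten cycle}\label{sec:GW}
A map from a twisted curve to $\CX$ consists of a $\mu_3$-cover $C$ of that curve and an equivariant map $C\to E$. Let $\Mbar_{g,5}(\CX,d)$ be the stack of twisted stable maps of degree $d$ for which $\zeta$ acts on the tangent lines of $C$ over the five markings by
\begin{equation}\label{type}
(\zeta,\zeta,\zeta,\zeta,\zeta^2).
\end{equation}
This open and closed condition amounts to inserting fundamental classes of twisted sectors. The virtual dimension is $2g+1$. Pulling back (\ref{torsor}) gives a proper morphism
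\[
\pi\colon\Mbar_{g,5}(\CX,d)\rightarrow\Mbar_{g,5}(BG_p).
\]

\begin{definition}
The Gromov--Witten cycle with monodromy is
\[
\GW_{g,d}:=\pi_*[\Mbar_{g,5}(\CX,d)]^{\mathrm{vir}}\in H^{2g+2}(\Mbar_{g,5}(BG_p)).
\]
\end{definition}

The morphism $\pi$ does not change the source curve. Indeed, the $\mu_3$-cover of a rational component with at most two special points is rational, so it has no non-constant map to $E$. The source of a stable map is therefore already a stable pointed curve.

The stack $\Mbar_{g,5}(BG_p)$ is \'etale over the stack of twisted curves. Consequently, the virtual class of \cite{AGV} is the virtual pullback \cite{Ma} of the fundamental class along $\pi$, with respect to the relative obstruction theory given by the cohomology of $f^*T_\CX$.

\subsection{Hurwitz cycle}
Let $\underline\eta=(\eta^0,\eta^1,\eta^\infty)$ be three partitions of $d$ whose parts different from $3$ are, taken together,
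\begin{equation}\label{profile}
1,1,1,1,2.
\end{equation}
There are then $d-2$ parts equal to $3$. By the Riemann--Hurwitz formula, a connected genus zero cover of $\p^1$ with these profiles over $0,1,\infty$ has exactly one further branch point, which is simple. Let $H_{\underline\eta}$ be the one-dimensional space of such covers, with the five points (\ref{profile}) marked in this order.

After the markings are given order three, such a cover is a representable map to $\CX$ of type (\ref{type}). This gives a map $H_{\underline\eta}\to M_{0,5}(BG_p)$.

\begin{definition}
The Hurwitz cycle with monodromy,
\[
\Hur_{\underline\eta}\in H^2(\Mbar_{0,5}(BG_p)),
\]
is the pushforward of the fundamental class of a compactification of $H_{\underline\eta}$ to which this map extends.
\end{definition}

\subsection{Linear independence}
Let
\[
K_d:=\pi^{-1}(M_{0,5}(BG_p))\subset\Mbar_{0,5}(\CX,d).
\]
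By Section \ref{sec:GW}, this is the locus of maps with smooth source. We will see in Proposition \ref{prop:K} that $\pi(K_d)$ is a curve. Its irreducible components are the \emph{Hurwitz divisors of degree $d$}.

\begin{theorem}\label{main}
For every $D\geq2$ there is $p_0(D)$ with the following property. For all primes $p\geq p_0(D)$, the classes of the Hurwitz divisors of degree at most $D$ are linearly independent in $H^2(M_{0,5}(BG_p))$.
\end{theorem}

We always take $p_0(D)>D^2$.

\section{Maps and lattice vectors}

\subsection{Picard curves}
A $\mu_3$-cover of $\p^1$ of type (\ref{type}) is a Picard curve
\[
C\colon\ y^3=(x-z_1)(x-z_2)(x-z_3)(x-z_4),
\]
of genus three, with the fifth marking at $x=\infty$. Let $\CP\subset M_{0,5}(B\mu_3)$ be the stack of these covers. The action of $\mu_3$ makes $H_1(C,\BZ)$ a free $\CO$-module of rank three. Put
\[
\Lambda:=\Hom_\CO(H_1(C,\BZ),\CO)\subset H^1(C,\BC),\qquad h(u,v):=\frac{i}{\sqrt3}\int_Cu\wedge\bar v.
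\]
The Hermitian lattice $(\Lambda,h)$ is $\CO^3$ with the form $|a|^2+|b|^2-|c|^2$. One sees this by letting $z_1\to z_2$ and $z_3\to z_4$. The curve then becomes a chain of three copies of $E$, with the conjugate action on the middle one.

The space $\Lambda\otimes_\CO\BC$ is the $\zeta$-eigenspace of $H^1(C,\BC)$. Its $(1,0)$-part is spanned by $dx/y^2$ and $x\,dx/y^2$. Its $(0,1)$-part is the orthogonal negative line, which is the \emph{period point} of $C$.

\subsection{Uniformisation}
Let $\BB$ be the two-dimensional ball of negative lines in $\Lambda\otimes_\CO\BC$. We call $h(v,v)$ the norm of $v$. For $v\in\Lambda$ of positive norm, let $\BB_v\subset\BB$ be the disc of lines orthogonal to $v$, and set
\[
\BB^\circ:=\BB\setminus\bigcup_{h(r,r)=1}\BB_r .
\]
The union is locally finite.

\begin{theorem}[\cite{Pi,DM,Ho1}]\label{thm:picard}
Let $\Gamma_0\subset\mathrm{U}(\Lambda)$ be the subgroup acting trivially modulo $\sqrt{-3}$. The period map is an isomorphism
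\[
\CP\cong[\Gamma_0\backslash\BB^\circ],
\]
under which the local system $\Lambda$ corresponds to the standard representation.
\end{theorem}

Since $p$ is prime to $3$, the lifts of the $\mu_3$-torsor $C\to[C/\mu_3]$ to a $G_p$-torsor are classified by
\[
H^1(C,E[p])^{\mu_3}=\Hom_\CO(H_1(C,\BZ),\CO/p)=\Lambda/p\Lambda.
\]
They have no automorphisms, because $E[p]^{\mu_3}=0$. The union of the components of $M_{0,5}(BG_p)$ lying over $\CP$ is therefore
\begin{equation}\label{Pp}
\CP_p\cong[\Gamma_0\backslash(\BB^\circ\times\Lambda/p\Lambda)].
\end{equation}

\subsection{Hurwitz divisors}

\begin{proposition}\label{prop:K}
Let $d\geq1$.
\begin{enumerate}
\item The stack $K_d$ is smooth of dimension one, and its virtual class is its fundamental class.
\item The map $K_d\to\CP_p$ is proper with finite fibers. Under (\ref{Pp}), its image is the image of
\[
\bigcup_{h(v,v)=d}(\BB_v\cap\BB^\circ)\times\{v\bmod p\}.
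\]
\item The stack $K_d$ is non-empty if and only if $d\geq2$.
\item Outside a finite set of points, $K_d$ is the disjoint union of the spaces $H_{\underline\eta}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a non-constant map of smooth curves, obstructions lie in $H^1$ of the cokernel of the differential. This cokernel is a torsion sheaf, so $K_d$ is smooth of the expected dimension. This proves (1).

An equivariant map $f\colon C\to E$ gives a vector $v=f^*dz\in\Lambda$ of type $(1,0)$, where $z$ is the coordinate on $\BC$. Since $i\int_Edz\wedge d\bar z=\sqrt3$, we have $h(v,v)=\deg f=d$. Conversely, a vector $v\in\Lambda$ is of type $(1,0)$ exactly when the period point lies in $\BB_v$. In that case, integrating $v$ from the fixed point $\infty\in C$ gives an equivariant map. It is unique up to translation by the three fixed points of $E$. The pullback of the $E[p]$-torsor $p\colon E\to E$ under $f$ has monodromy $v\bmod p$. This describes the image in (2). The fibers are finite because $h$ is positive definite on vectors of type $(1,0)$.

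The set $\BB_v\cap\BB^\circ$ is empty exactly when $v$ is proportional to a vector of norm one. For $d\geq2$, take
\[
v=(1,c+1,c),\quad c=(2-d)\zeta.
\]
This vector is primitive of norm $2+c+\bar c=d$, so it is not proportional to a vector of norm one. This proves (3).

The ramification divisor of $f\colon C\to E$ is invariant and has degree four. By (\ref{type}), its multiplicity is $0$ modulo $3$ over each $z_i$, and $1$ modulo $3$ at $\infty$. It is thus the sum of $\infty$ and a fiber of $C\to\p^1$. If this fiber maps to a fixed point of $E$, the induced map $\p^1\to\p^1$ is branched only over $0,1,\infty$, and there are finitely many such maps of degree $d$. Otherwise the induced map belongs to one of the spaces $H_{\underline\eta}$. This proves (4).
\end{proof}

The residue $h(\lambda,\lambda)\in\BF_p$, for $\lambda\in\Lambda/p\Lambda$, is locally constant on $\CP_p$. Hence, for $p>D$, Hurwitz divisors of different degrees $d\leq D$ are distinct.

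\section{Proof of Theorem \ref{main}}

\subsection{Idea of the proof}
We pass to a congruence cover with Galois group $Q$. Section \ref{sec:few} shows that its geodesic and cuspidal curves satisfy $O(|Q|/p^4)$ independent relations. Section \ref{sec:many} shows that one relation among Hurwitz divisors would produce at least a constant times $|Q|/p^3$ of them.

\subsection{The tower of surfaces}
Fix $D$, and fix a neat subgroup $\Gamma\subset\Gamma_0\cap\SU(\Lambda)$ of finite index. It acts freely on $\BB$. An element of $\Gamma$ preserving a rank one submodule of $\Lambda$ acts on it by a root of unity, hence trivially. Set
\[
\Gamma_p:=\ker(\Gamma\to\SU(\Lambda/p\Lambda)),\qquad Q:=\Gamma/\Gamma_p,\qquad Y_p^\circ:=\Gamma_p\backslash\BB^\circ.
\]
We use the following description of the toroidal compactification. Its last assertion is Hirzebruch's relative proportionality.

\begin{theorem}[\cite{BHH,Ho2}]\label{thm:tor}
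Let $N\subset\SU(\Lambda)$ be neat of finite index.
\begin{enumerate}
\item The surface $N\backslash\BB$ has a smooth projective compactification by disjoint elliptic curves of negative self-intersection. There is one for each $N$-orbit of primitive isotropic submodules of rank one in $\Lambda$.
\item For $v\in\Lambda$ of positive norm, the map $N_v\backslash\BB_v\to N\backslash\BB$ extends to an immersion of the smooth compactification, transverse to the elliptic curves. Distinct branches of such immersed curves do not meet on the elliptic curves.
\item The normal bundle of this immersion has degree $\frac12\chi(N_v\backslash\BB_v)$, where $\chi$ is the topological Euler characteristic.
\end{enumerate}
\end{theorem}

Let $\Ybar_p$ be the compactification of $\Gamma_p\backslash\BB$. A primitive submodule $\CO v\subset\Lambda$ is called a \emph{geodesic} if $1\leq h(v,v)\leq D$, and a \emph{cusp} if $h(v,v)=0$. Their $\Gamma_p$-orbits index a finite set $\CC$ of irreducible curves on $\Ybar_p$, which we call geodesic and cuspidal curves. Every component of $\Ybar_p\setminus Y_p^\circ$ belongs to $\CC$.

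\subsection{Incident pairs}
Two distinct geodesics $\CO v$ and $\CO w$ are \emph{incident} if $\BB_v$ meets $\BB_w$, that is, if $v$ and $w$ span a positive definite plane. A geodesic and a cusp are incident if they are orthogonal.

The group $\Gamma$ has finitely many orbits of geodesics and of cusps \cite{BHC}. Its orbits of incident pairs correspond to crossings of branches of finitely many curves on the compactification of $\Gamma\backslash\BB$. Let $\nu<\infty$ be the number of $\Gamma$-orbits of ordered incident pairs. It does not depend on $p$.

For a geodesic or a cusp $x$, let $Q_x\subset Q$ be the image of the stabiliser $\Gamma_x$. For a pair, let $Q_{xy}$ be the image of $\Gamma_x\cap\Gamma_y$.

\begin{lemma}\label{lem:groups}
The following holds for all sufficiently large $p$.
\begin{enumerate}
\item If $1\leq h(v,v)\leq D$, the stabiliser of $v\bmod p$ in $\SU(\Lambda/p\Lambda)$ has order $p^3-p$. For a geodesic $x$, we have $|Q_x|=p^3-p$.
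\item If $x$ and $y$ are incident geodesics, then $Q_x\cap Q_y$ is trivial.
\item If a geodesic $x$ is incident to a cusp $y$, then $Q_x\cap Q_y=Q_{xy}$, and this group has order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The statements are invariant under $\Gamma$, so it is enough to consider finitely many vectors and pairs. Assume $p>D^2$.

The orthogonal complement of $v$ in $\Lambda/p\Lambda$ is non-degenerate of rank two. The stabiliser of $v\bmod p$ is its special unitary group, which is isomorphic to $\SL_2(\BF_p)$ whether $p$ is split or inert in $\CO$. The group $\Gamma_x$, for $x=\CO v$, is an arithmetic subgroup of $\SU(v^\perp)$, a form of $\SL_2$ over $\BQ$ with non-compact real points. By strong approximation \cite[Theorem 7.12]{PR}, the integral points of this form surject onto $\SL_2(\BF_p)$ for almost all $p$. So does any fixed subgroup of finite index, since $\SL_2(\BF_p)$ is generated by elements of order $p$ and thus has no proper subgroup of index less than $p$. This proves (1).

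In (2), the Gram determinant of the generators of $x$ and $y$ is an integer between $1$ and $D^2$. They therefore span a non-degenerate plane modulo $p$. A unitary transformation of determinant one that fixes this plane pointwise is the identity.

In (3), write $x=\CO v$ and $y=\CO e$. Complete $e$ to a hyperbolic basis $e,e'$ of the orthogonal complement of $v$ in $\Lambda/p\Lambda$. A special unitary transformation fixing $v$ and $e$ sends $e'$ to $e'+te$ with $t+\bar t=0$. These form a group of order $p$, which contains $Q_x\cap Q_y$. On the other hand, $\Gamma_x\cap\Gamma_y$ contains a fixed positive power of the transvection
\[
u\mapsto u+\sqrt{-3}\,h(u,e)\,e,
\]
and this power is non-trivial modulo all large $p$. Hence $Q_{xy}$ is non-trivial, and (3) follows.
\end{proof}

\subsection{Intersection numbers}

\begin{lemma}\label{lem:int}
The following holds on $\Ybar_p$ for all sufficiently large $p$.
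\begin{enumerate}
\item For distinct $A,B\in\CC$, we have $0\leq A\cdot B\leq\nu$.
\item The sum of $A\cdot B$ over ordered pairs of distinct geodesic curves is at most $\nu|Q|$. The sum over ordered pairs made of one geodesic and one cuspidal curve is at most $\nu|Q|/p$.
\item Every geodesic curve $A$ satisfies $A^2\leq-p^3/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Distinct discs $\BB_v$ meet transversally, in at most one point. Together with Theorem \ref{thm:tor}(2), this shows that for $A\neq B$ the number $A\cdot B$ counts the $\Gamma_p$-orbits of incident pairs lying over $(A,B)$.

Fix an incident pair $(x,y)$. The $\Gamma_p$-orbits inside its $\Gamma$-orbit form the set $Q/Q_{xy}$. Sending an orbit to the underlying pair of curves is the map
\[
Q/Q_{xy}\rightarrow Q/Q_x\times Q/Q_y.
\]
By Lemma \ref{lem:groups}, this map is injective. Its source has $|Q|$ elements for two geodesics, and $|Q|/p$ elements for a geodesic and a cusp. Summing over the $\nu$ orbits gives (1) and (2).

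Let $A$ be the curve of $x=\CO v$. Then $A^2$ is the degree of the normal bundle plus the number of $\Gamma_p$-orbits of ordered incident pairs over $(A,A)$. The second term is at most $\nu$, by the same injectivity. The open part of the normalisation of $A$ is an unramified cover of degree $|Q_x|$ of the hyperbolic curve $\Gamma_x\backslash\BB_v$. By Theorem \ref{thm:tor}(3),
\[
A^2\leq\tfrac12|Q_x|\cdot\chi(\Gamma_x\backslash\BB_v)+\nu\leq-\tfrac12(p^3-p)+\nu.
\]
This proves (3).
\end{proof}

\subsection{An upper bound for relations}\label{sec:few}
Let
\[
R_p:=\ker\big(\BQ^{\CC}\rightarrow H^2(\Ybar_p)\big)
\]
be the space of relations among the curves in $\CC$. We bound it by the standard trace estimate for the rank of an almost diagonal matrix; see, for example, \cite{Al}.

\begin{proposition}\label{prop:few}
For all sufficiently large $p$, we have $\dim R_p\leq4\nu^2|Q|/p^4$.
\end{proposition}

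\begin{proof}
All curves in $\CC$ have negative self-intersection. Define a real symmetric matrix $W$ with zero diagonal by
\[
W_{AB}:=\frac{A\cdot B}{\sqrt{|A^2|\,|B^2|}},\quad A\neq B.
\]
After rescaling the basis, the intersection matrix of $\CC$ is $W-\mathrm{Id}$. Relations lie in its kernel, so $1$ is an eigenvalue of $W$ of multiplicity at least $\dim R_p$. All eigenvalues of $W$ are real, and therefore
\[
\dim R_p\leq\operatorname{tr}(W^2)=\sum_{A\neq B}\frac{(A\cdot B)^2}{|A^2|\,|B^2|}.
\]
Cuspidal curves are disjoint and have self-intersection at most $-1$. By Lemma \ref{lem:int}, the sum is at most
\[
\nu\cdot\nu|Q|\cdot\frac9{p^6}+\nu\cdot\frac{\nu|Q|}p\cdot\frac3{p^3}\leq\frac{4\nu^2|Q|}{p^4}.\qedhere
\]
\end{proof}

\subsection{Translates of a relation}\label{sec:many}
Suppose that $Z\neq0$ is a linear combination of Hurwitz divisors of degree at most $D$ whose class in $H^2(\CP_p)$ vanishes. For $\lambda\in\Lambda/p\Lambda$, the presentation (\ref{Pp}) gives an \'etale map
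\[
\varphi_\lambda\colon Y_p^\circ\rightarrow\CP_p,\qquad [b]\mapsto[b,\lambda].
\]
Put $Z_\lambda:=\varphi_\lambda^*Z$. We make three observations about these divisors.

First, the class of $Z_\lambda$ in $H^2(Y_p^\circ)$ vanishes. The kernel of $H^2(\Ybar_p)\to H^2(Y_p^\circ)$ is spanned by the components of the complement, which belong to $\CC$. Hence $Z_\lambda$ is the restriction to $Y_p^\circ$ of an element of $R_p$.

Second, many of the $Z_\lambda$ are non-zero. By Proposition \ref{prop:K}(2), there is a vector $v_0$ of norm between $1$ and $D$ such that $Z_{\lambda}\neq0$ for $\lambda=v_0\bmod p$. We have $\varphi_{\gamma\lambda}\circ\gamma=\varphi_\lambda$ for $\gamma\in Q$, so the same holds on the whole $Q$-orbit of $v_0\bmod p$. By Lemma \ref{lem:groups}(1), this orbit has at least $|Q|/p^3$ elements.

Third, each curve occurs in few of the $Z_\lambda$. Let $m$ be the number of $a\in\CO$ with $|a|^2\leq D$. If the curve of a geodesic $\CO v$ occurs in $Z_\lambda$, then $\lambda=av\bmod p$ for such an $a$. This follows from Proposition \ref{prop:K}(2), because $\Gamma_p$ acts trivially modulo $p$. A given curve therefore occurs in at most $m$ of the $Z_\lambda$.

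Now form the matrix whose rows are the coefficient vectors of the non-zero $Z_\lambda$. Every row has a non-zero entry in some column of a maximal independent set of columns, and every column has at most $m$ non-zero entries. The rank is thus at least $|Q|/(mp^3)$. By the first observation and Proposition \ref{prop:few},
\[
\frac{|Q|}{mp^3}\leq\dim R_p\leq\frac{4\nu^2|Q|}{p^4}.
\]
This is impossible for $p>4m\nu^2$. The numbers $m$ and $\nu$, and the thresholds in the preceding lemmas, depend only on $D$ and $\Gamma$. Theorem \ref{main} follows. \qed

\section{Hurwitz cycles}

\subsection{Arbitrary degree}

\begin{theorem}\label{thm:H}
For every $d\geq2$, the space $H_{\underline\eta}$ is non-empty for some triple $\underline\eta$ of partitions of $d$ satisfying (\ref{profile}). For every such triple and all primes $p\geq p_0(d)$, the cycle
\[
\Hur_{\underline\eta}\in H^2(\Mbar_{0,5}(BG_p))
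\]
is not tautological.
\end{theorem}

\begin{proof}
The first claim follows from Proposition \ref{prop:K}(1), (3) and (4). By parts (2) and (4), the restriction of $\Hur_{\underline\eta}$ to $M_{0,5}(BG_p)$ is the class of a non-zero effective combination of Hurwitz divisors of degree $d$. It is non-zero by Theorem \ref{main}, and Lemma \ref{lem:taut}(1) applies.
\end{proof}

\subsection{Degree two maps}\label{sec:two}
For $\underline\eta=((1,1),(1,1),(2))$, all preimages of $0,1,\infty$ are marked. Up to scaling, the cover is
\[
x\mapsto(x-z_1)(x-z_2),
\]
and it identifies $z_3$ with $z_4$ exactly when
\begin{equation}\label{two}
z_1+z_2=z_3+z_4.
\end{equation}
On $M_{0,5}$ this is a principal divisor, and so is its full preimage in $\CP_p$. That preimage is reducible. The monodromy of the cover selects one component, and by Theorem \ref{main} the class of this component is non-zero for large $p$.

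\section{Gromov--Witten cycles}

\subsection{Arbitrary genus}
Let $\mathrm{fg}\colon M_{0,6}(BG_p)\to M_{0,5}(BG_p)$ forget the sixth marking.

\begin{lemma}\label{lem:split}
For $g\geq1$ and $1\leq d<3p^2$, we have
\[
j^*\GW_{g,d}=(-1)^g\,\mathrm{fg}^*(\GW_{0,d})\boxtimes\lambda_g.
\]
\end{lemma}

\begin{proof}
Consider a stable map lying over the image of $j$. On the subcurve of genus $g$ the $G_p$-torsor is trivial, so the map factors through (\ref{torsor}). Its degree on this subcurve is then divisible by $3p^2$, hence zero. The fiber product of $j$ and $\pi$ is therefore
\[
K_d'\times\Mbar_{g,1},\qquad K_d':=K_d\times_{M_{0,5}(BG_p)}M_{0,6}(BG_p).
\]
Virtual pullbacks commute with Gysin maps \cite{Ma}. By Section \ref{sec:GW}, the class $j^*\GW_{g,d}$ is thus the pushforward of the virtual class of this fiber product.

The factor $K_d'$ is smooth of the expected dimension, by Proposition \ref{prop:K}(1). Restrict $f^*T_\CX$ to the rational component. The kernel of the restriction is supported on the contracted subcurve. It has no sections, and its first cohomology is $\mathbb E^\vee\otimes\ev_6^*T_\CX$, where $\mathbb E$ is the Hodge bundle. The virtual class is the Euler class of this bundle. Since $T_\CX^{\otimes3}$ is trivial, the Euler class equals $(-1)^g\lambda_g$.
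\end{proof}

\begin{theorem}\label{thm:GW}
Let $p\geq p_0(D)$ be prime. For every $g\geq0$, the cycles
\[
\GW_{g,2},\dots,\GW_{g,D}\in H^{2g+2}(\Mbar_{g,5}(BG_p))
\]
are linearly independent modulo tautological classes.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:K}, the restriction of $\GW_{0,d}$ to $M_{0,5}(BG_p)$ is a positive combination of the Hurwitz divisors of degree $d$, and there is at least one of them. By Theorem \ref{main}, these restrictions are linearly independent for $2\leq d\leq D$. Lemma \ref{lem:taut}(1) gives the claim for $g=0$.

Let $g\geq1$. In coordinates with $z_1=0$, $z_2=1$ and the fifth marking at infinity, the point $1+\sum_i|z_i|$ defines a continuous section of $\mathrm{fg}$. Hence $\mathrm{fg}^*$ is injective on cohomology. The class $\lambda_g$ is non-zero in $H^{2g}(\Mbar_{g,1})$. By Lemma \ref{lem:split}, any non-trivial combination of the $\GW_{g,d}$ pulls back under $j$ to a non-zero element of
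\[
H^2(M_{0,6}(BG_p))\otimes H^{2g}(\Mbar_{g,1}).
\]
By Lemma \ref{lem:taut}(2), such a combination is not tautological.
\end{proof}

\subsection{Hyperbolic targets}
Let $\CX'$ be the projective line with points of orders $3a,3b,3c$ at $0,1,\infty$. It is hyperbolic unless $a=b=c=1$. The natural map $\CX'\to\CX$ equips it with a $G_p$-torsor.

\begin{corollary}\label{cor:hyp}
For all $a,b,c\geq1$ and all primes $p\geq p_0(2)$, the orbifold $\CX'$ has a Gromov--Witten cycle of degree two that is not tautological in $H^2(\Mbar_{0,5}(BG_p))$.
\end{corollary}

\begin{proof}
Take maps of genus zero and degree two with two markings of age $\frac1{3a}$ over $0$, two of age $\frac1{3b}$ over $1$, and one of age $\frac2{3c}$ over $\infty$. The virtual dimension is one. Composing with $\CX'\to\CX$ shows, as in Section \ref{sec:GW}, that all source curves are stable.

Over $M_{0,5}(BG_p)$ the sources are therefore smooth, and the maps are the unobstructed double covers of Section \ref{sec:two}. The restriction of the cycle is a positive multiple of the Hurwitz divisor over (\ref{two}). We conclude by Theorem \ref{main} and Lemma \ref{lem:taut}(1).
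\end{proof}

\begin{thebibliography}{BHH}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti, A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

\bibitem[AGV]{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. 130 (2008).

\bibitem[Al]{Al} N. Alon, \emph{Perturbed identity matrices have high rank: proof and applications}, Combin. Probab. Comput. 18 (2009).

\bibitem[BHH]{BHH} G. Barthel, F. Hirzebruch, T. H\"ofer, \emph{Geradenkonfigurationen und algebraische Fl\"achen}, Vieweg, 1987.

\bibitem[BC]{BC} N. Bergeron, L. Clozel, \emph{Spectre automorphe des vari\'et\'es hyperboliques et applications topologiques}, Ast\'erisque 303 (2005).

\bibitem[BHC]{BHC} A. Borel, Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962).

\bibitem[CR]{CR} B. Carasca, R. Redigolo, \emph{Non-tautological cycles on Prym moduli spaces}, arXiv:2605.21675.

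\bibitem[DM]{DM} P. Deligne, G. D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES 63 (1986).

\bibitem[Do]{Do} B. Doran, \emph{Hurwitz spaces and moduli spaces as ball quotients via pull-back}, preprint, 2004.

\bibitem[FP]{FP} C. Faber, R. Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005).

\bibitem[GGI]{GGI} L. Garc\'ia, F. Greer, A. Iribar L\'opez, \emph{Symplectic Noether--Lefschetz modularity}, arXiv:2611.37860.

\bibitem[GP]{GP} T. Graber, R. Pandharipande, \emph{Constructions of nontautological classes on moduli spaces of curves}, Michigan Math. J. 51 (2003).

\bibitem[Ho1]{Ho1} R.-P. Holzapfel, \emph{Geometry and arithmetic around Euler partial differential equations}, Reidel, 1986.

\bibitem[Ho2]{Ho2} R.-P. Holzapfel, \emph{Ball and surface arithmetics}, Vieweg, 1998.

\bibitem[Ja]{Ja} F. Janda, \emph{Gromov--Witten theory of target curves and the tautological ring}, Michigan Math. J. 66 (2017).

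\bibitem[JKK]{JKK} T. Jarvis, R. Kaufmann, T. Kimura, \emph{Pointed admissible $G$-covers and $G$-equivariant cohomological field theories}, Compos. Math. 141 (2005).

\bibitem[KM]{KM} S. Kudla, J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Publ. Math. IH\'ES 71 (1990).

\bibitem[LP]{LP} M. Levine, R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).

\bibitem[Li1]{Li1} C. Lian, \emph{The $\mathcal H$-tautological ring}, arXiv:2011.11565.

\bibitem[Li2]{Li2} C. Lian, \emph{Non-tautological Hurwitz cycles}, arXiv:2101.11050.

\bibitem[Ma]{Ma} C. Manolache, \emph{Virtual pull-backs}, J. Algebraic Geom. 21 (2012).

\bibitem[MR]{MR} J. Millson, M. S. Raghunathan, \emph{Geometric construction of cohomology for arithmetic groups I}, Proc. Indian Acad. Sci. Math. Sci. 90 (1981).

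\bibitem[NS]{NS} D. Nesterov, M. Schimpf, \emph{Admissible covers and stable maps}, with an appendix by J. Schmitt, preprint, 2025.

\bibitem[Pi]{Pi} \'E. Picard, \emph{Sur des fonctions de deux variables ind\'ependantes analogues aux fonctions modulaires}, Acta Math. 2 (1883).

\bibitem[PR]{PR} V. Platonov, A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[SvZ]{SvZ} J. Schmitt, J. van Zelm, \emph{Intersections of loci of admissible covers with tautological classes}, Selecta Math. 26 (2020).

\end{thebibliography}

\end{document}
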